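\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\alabel{\upshape(\alph*)}
\let\eps=\varepsilon
\let\phi=\varphi
\DeclareMathOperator{\ext}{ex}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Extremal results for degenerate graphs in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how pseudorandom a sparse graph must be for the Erd\H os--Stone theorem to hold relative to it. For every $D$-degenerate graph $H$ of girth at least five, where $D\geq2$, we show that it holds in all $(n,d,\lambda)$-graphs with
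\[
\lambda^2\ll d^{D+2}/n^{D}.
\]
For optimally pseudorandom graphs this reaches density $n^{-1/(D+1)}$, and for some such $H$ even random graphs need density close to $n^{-1/D}$. Earlier general results stop near $n^{-1/(2D)}$. Up to lower order terms in the exponent, the same conclusion holds for all $D$-degenerate graphs without a fixed complete bipartite subgraph. We also find the optimal condition, up to a constant factor, for complete multipartite graphs with large equal classes and one much larger class. The proofs rest on a counting lemma for copies in general position, whose exponent is optimal for every triangle-free graph of maximum degree at least three.
\end{abstract}
\maketitle

\section{Introduction and main result}

For graphs $\Gamma$ and $H$ let $\ext(\Gamma,H)$ be the largest number of edges in a subgraph of $\Gamma$ without a copy of $H$. Throughout, $H$ is fixed and has at least one edge. By the theorem of Erd\H os, Stone, and Simonovits~\cite{ESi,ESt}, large complete graphs satisfy
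\begin{equation}\label{eq:ES}
\ext(\Gamma,H)=\Big(1-\frac1{\chi(H)-1}+o(1)\Big)e(\Gamma).
\end{equation}
The lower bound holds for every $\Gamma$, as a random partition into $\chi(H)-1$ classes shows. The range of densities in which random graphs satisfy~\eqref{eq:ES} was determined by Conlon and Gowers~\cite{CG} and by Schacht~\cite{Sch}.

Much less is known for pseudorandom graphs. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose eigenvalues, apart from the largest, have absolute value at most $\lambda$. Writing $p=d/n$, one looks for the smallest exponent $\kappa$ for which $\lambda\ll p^\kappa n$ implies~\eqref{eq:ES}. Here $a\ll b$ means $a/b\to0$. Sudakov, Szab\'o, and Vu~\cite{SSV} showed that $\kappa=t-1$ suffices for $K_t$. This is optimal for $t=3$ by a construction of Alon~\cite{A}, and for $t=4$ by a recent construction of Han, Ihringer, and Van Maldeghem~\cite{HIV}. For odd cycles, Aigner-Horev, H\`an, and Schacht~\cite{AHS} matched the examples of Alon and Kahale~\cite{AK} up to a polylogarithmic factor, which Berger, Lee, and Schacht~\cite{BLS} removed.

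The bounds for general $H$ are governed by its degeneracy. A graph is \emph{$D$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $D$. For triangle-free $D$-degenerate $H$, Kohayakawa, R\"odl, Schacht, Sissokho, and Skokan~\cite{KRSSS} obtained $\kappa=(D+\min\{2D,\Delta(H)\}+1)/2$. Conlon, Fox, and Zhao~\cite{CFZ} obtained $\kappa=d_2(H)+3$ for all $H$. The parameter $d_2(H)$ is the least number for which the vertices can be ordered so that, for every edge $uv$ with $u$ before $v$, at most $2d_2(H)$ edges join $\{u,v\}$ to the predecessors of $u$. It lies between half the degeneracy and the degeneracy. It is $(1-o(1))D$ for $D$-regular graphs whose nontrivial eigenvalues are $o(D)$, as one sees from the expander mixing lemma applied to a short final segment of the ordering. Refinements were given by Allen, B\"ottcher, Skokan, and Stein~\cite{ABSS} and, for finding a copy of $H$ in $\Gamma$ itself, by Liu, Mubayi, and Munh\'a Correia~\cite{LMM}.

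We show that half the degeneracy is essentially enough.

\begin{theorem}\label{thm:ndl}
Let $D\geq2$ and let $H$ be a $D$-degenerate graph of girth at least five. Then~\eqref{eq:ES} holds for all $(n,d,\lambda)$-graphs $\Gamma$ with $\lambda^2\ll d^{D+2}/n^D$.
\end{theorem}

When $\lambda=O(\sqrt d)$ this applies as soon as $p\gg n^{-1/(D+1)}$. Graphs as in the theorem can have almost $D$ edges per vertex, and then even random graphs need density close to $n^{-1/D}$. The theorem is also of interest for bipartite $H$, where the general bound of Alon, Krivelevich, and Sudakov~\cite{AKS}, which uses no pseudorandomness, requires $p\gg n^{-1/(4D)}$.

\subsection{The main result}

We work with the following weaker form of pseudorandomness.

\begin{definition}
A graph $\Gamma$ is \emph{$(p,\beta)$-jumbled} if all $Y,Z\subseteq V(\Gamma)$ satisfy
\[
\big|e_\Gamma(Y,Z)-p|Y||Z|\big|\leq\beta\sqrt{|Y||Z|},
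\]
where $e_\Gamma(Y,Z)$ counts the adjacent pairs in $Y\times Z$.
\end{definition}

Every $(n,d,\lambda)$-graph is $(d/n,\lambda)$-jumbled (see~\cite{KS}), so Theorem~\ref{thm:ndl} follows from part (a) of the next theorem. We write $\omega(H)$ for the clique number.

\begin{theorem}\label{thm:main}
Let $H$ and $\kappa$ be as in one of the following cases.
\begin{enumerate}[label=\alabel]
\item $H$ is $D$-degenerate with girth at least five, $D\geq2$, and $\kappa=D/2+1$.
\item $H$ is $D$-degenerate and $K_{k,k}$-free, and $\kappa=D/2+C_kD^{k/(k+1)}$, where $C_k$ is a suitable constant depending only on $k$.
\item $H$ has maximum degree at most $s$ and no complete bipartite subgraph on $s+3$ vertices, where $s\geq3$, and $\kappa$ equals
\begin{equation}\label{eq:kappa}
\kappa(H,s)=\begin{cases}(s+1)/2&\text{if $H$ is triangle-free},\\ s/2+2\omega(H)&\text{otherwise}.\end{cases}
\end{equation}
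\item $H$ is the complete $t$-partite graph $K_{m,\dots,m,M}$, where $t\geq3$ and $M\geq m\geq4t$, and $\kappa=((t-1)m+1)/2$.
\end{enumerate}
Then for every $\delta>0$ there are $\gamma>0$ and $n_0$ such that every $(p,\beta)$-jumbled graph $\Gamma$ on $n\geq n_0$ vertices with $0<p\leq1$ and $\beta\leq\gamma p^\kappa n$ satisfies
\[
\ext(\Gamma,H)<\Big(1-\frac1{\chi(H)-1}+\delta\Big)p\binom n2.
\]
\end{theorem}

Part (c) applies to every graph with a suitable $s$. For girth at least five and maximum degree $\Delta\geq3$ it gives $\kappa=(\Delta+1)/2$. For the Petersen graph this is the exponent $2$, at which a copy in $\Gamma$ itself was found in~\cite{LMM}.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}[label=\alabel]
\item For $D\geq2$ and $\kappa<(D+1)/2$ there are a $D$-degenerate graph $H$ of girth at least five and a sequence of $H$-free $(p,o(p^\kappa n))$-jumbled graphs with $n\to\infty$.
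\item For $H$ and $\kappa$ as in Theorem~\ref{thm:main}\textup{(d)} with $M>((t-1)m-1)!$, there is a sequence of $H$-free $(p,O(p^\kappa n))$-jumbled graphs with $n\to\infty$.
\end{enumerate}
\end{proposition}

Thus, for the classes of graphs concerned, the exponent in Theorem~\ref{thm:main}(a) is within $1/2$ of optimal and the one in (b) is asymptotically optimal as $D\to\infty$. For large $M$ the condition in (d) is optimal up to the constant $\gamma$. Individual graphs in (a)--(c) may admit smaller exponents, and for cliques we do not improve on~\cite{SSV}.

\section{Proof of Theorem~\ref{thm:main}}

The theorem follows from two lemmas, which are proved in Sections~\ref{sec:red} and~\ref{sec:count}. Both concern the following property.

\begin{definition}
Let $1\leq r\leq s$ be integers with $s\geq3$. An \emph{$r$-fan} of $H$ is a set of at most $r$ vertices contained in the neighbourhood of some vertex. A set $U\subseteq V(H)$ is
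\begin{itemize}
\item \emph{$s$-small} if $|U|\leq s+2$ and $\Delta(H[U])\leq s$;
\item \emph{$r$-loose} if there is $Z\subseteq U$ such that $Z$ is not an $r$-fan, every vertex of $Z$ has at most $r$ neighbours in $U$, and the complement of $H[Z]$ is connected.
\end{itemize}
We call $H$ \emph{$(r,s)$-reducible} if it is $r$-degenerate and every $U\subseteq V(H)$ is $s$-small or $r$-loose.
\end{definition}

Subsets of fans are fans, and every set of at most $s+1$ vertices is $s$-small.

\begin{lemma}\label{lem:red}
In each of the cases \textup{(a)--(c)} of Theorem~\ref{thm:main}, the graph $H$ is $(r,s)$-reducible for some $r$ and $s$ with $\kappa(H,s)\leq\kappa$.
\end{lemma}

For the second lemma, let $X_v$, $v\in V(H)$, be disjoint nonempty vertex sets in graphs $G\subseteq\Gamma$. Let $0<p\leq1$ and let $\alpha_{uv}\in[0,1]$ for $uv\in E(H)$. We assume that for all $uv\in E(H)$, $Y\subseteq X_u$, and $Z\subseteq X_v$,
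\begin{align}
\big|e_\Gamma(Y,Z)-p|Y||Z|\big|&\leq\gamma p^\kappa\sqrt{|X_u||X_v||Y||Z|},\label{eq:jum}\\
\big|e_G(Y,Z)-\alpha_{uv}p|Y||Z|\big|&\leq\gamma p|X_u||X_v|.\label{eq:reg}
\end{align}
In this setting a \emph{copy} of $H$ places each $v$ in $X_v$. It is \emph{$(r,\theta)$-generic} if, for all $v$ and all $A\subseteq N_H(v)$ with $|A|\leq r$, the image of $A$ has $(1\pm\theta)p^{|A|}|X_v|$ common $\Gamma$-neighbours in $X_v$.

\begin{lemma}\label{lem:count}
Let $H$ be $(r,s)$-reducible and let $\kappa=\kappa(H,s)$. For every $\theta>0$ there is $\gamma>0$ such that~\eqref{eq:jum} and~\eqref{eq:reg} imply that the number of $(r,\theta)$-generic copies of $H$ in $G$ is at least
\[
\Big(\prod_{uv\in E(H)}\alpha_{uv}-\theta\Big)p^{e(H)}\prod_{v\in V(H)}|X_v|.
\]
\end{lemma}

Part (a) of the next proposition shows that, for generic copies, the exponent in Theorem~\ref{thm:main}(c) with the least admissible $s$ is optimal for every triangle-free $H$ with $\Delta(H)\geq3$. For other graphs with $\Delta(H)\geq3$ it is optimal up to $2\omega(H)$. Part (b) shows that a counting lemma with exponent near $D/2$ needs some restriction on complete bipartite subgraphs.

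\begin{proposition}\label{prop:count}
For arbitrarily small $p$ there are graphs $\Gamma$ as follows.
\begin{enumerate}[label=\alabel]
\item Let $s\geq3$ and $\Delta(H)\leq s$, and suppose that $H$ has a vertex of degree $s$ or a complete bipartite subgraph on $s+2$ vertices. Then~\eqref{eq:jum} can hold with $\kappa=(s+1)/2$ and $\gamma=3$ while $\Gamma$ has no $(s,1/2)$-generic copy of $H$.
\item For some $D$-degenerate bipartite graph $H$, condition~\eqref{eq:jum} can hold with $\kappa=D-1/2$ and $\gamma=1$ while $\Gamma$ has no copy of $H$ with each $v$ in $X_v$.
\end{enumerate}
\end{proposition}

We use the sparse regularity lemma of Kohayakawa and R\"odl~\cite{K} in the following form (see~\cite[Section~1.3]{CFZ}). For every $\eps>0$ there are $\gamma_0>0$ and $K$ such that every spanning subgraph $G$ of a sufficiently large $(p,\gamma_0pn)$-jumbled graph has an equipartition $V_1,\dots,V_g$, with $1/\eps\leq g\leq K$, in which all but $\eps g^2$ pairs are \emph{regular}. This means that for some $\alpha_{ij}\in[0,1]$ we have $|e_G(Y,Z)-\alpha_{ij}p|Y||Z||\leq\eps p|V_i||V_j|$ for all $Y\subseteq V_i$ and $Z\subseteq V_j$.

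\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\chi(H)$ and assume $\delta\leq1$. In cases (a)--(c) put $F=H$ and take $r,s$ from Lemma~\ref{lem:red}. In case (d) let $F$ be the complete $t$-partite graph $K_{m,\dots,m,1,1}$ and put $r=s=(t-2)m+1$. This graph has $s+1$ vertices, so it is $(r,s)$-reducible, and $\kappa(F,s)=s/2+2t\leq\kappa$ because $m\geq4t$.

Let $\gamma_1$ be given by Lemma~\ref{lem:count} for $F$ and $\theta=(\delta/4)^{e(F)}/2$. Choose $\eps$ small in terms of $F$, $\delta$, and $\gamma_1$, and then choose $\gamma$ and $1/n_0$ small in terms of $H$ and all previous constants, including $\gamma_0$ and $K$.

Suppose that $G\subseteq\Gamma$ has at least $(1-\frac1{t-1}+\delta)p\binom n2$ edges, and apply the regularity lemma. By jumbledness, at most $(\delta/4+O(\eps))pn^2/2$ edges of $G$ lie inside classes, in irregular pairs, or in regular pairs with $\alpha_{ij}<\delta/4$. Every other pair carries at most $(1+\eps)p(n/g)^2$ edges, so there are more than $(1-\frac1{t-1})g^2/2$ other pairs. By Tur\'an's theorem there are $t$ classes that are pairwise regular with $\alpha_{ij}\geq\delta/4$.

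Following a proper colouring of $F$, choose disjoint sets $X_v$ of size $n'=\lfloor n/(g\,v(F))\rfloor$ in these classes. They satisfy~\eqref{eq:jum} and~\eqref{eq:reg} with $\gamma_1$ and $\kappa(F,s)$. Hence $G$ contains at least $\theta p^{e(F)}(n')^{v(F)}$ copies of $F$ that are $(r,\theta)$-generic. This proves (a)--(c).

In case (d) let $F'$ be $F$ without its two singleton classes, and put $N=p^{(t-2)m}n'$. Counting vertex by vertex, we see that the generic copies have at most $2^sp^{e(F')}(n')^{v(F')}$ distinct restrictions to $F'$. So one restriction has at least $2^{-s}\theta pN^2$ extensions. These extensions form a bipartite subgraph of $G$, completely joined to that copy of $F'$, with at most $2N$ vertices on either side. A $K_{m,M}$-free graph on at most $4N$ vertices has $O(N^{2-1/m})$ edges~\cite{KST}. It therefore suffices that $p^mN=p^{(t-1)m}n'$ is large.

This is clear if $p>1/2$. Otherwise we apply jumbledness to a vertex of degree at least $pn/2$ and its neighbourhood, and get $\beta^2\geq pn/8$. Together with $\beta\leq\gamma p^\kappa n$ this gives $p^{(t-1)m}n\geq1/(8\gamma^2)$.
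\end{proof}

\section{Proof of Lemma~\ref{lem:red}}\label{sec:red}

Fix $r$, suppose that $U$ is not $r$-loose, and let $Z$ be the set of all vertices of degree at most $r$ in $H[U]$. Then either $Z$ is an $r$-fan, or $H[Z]$ has a spanning complete bipartite subgraph. In the second case both of its sides have at most $r$ vertices. We have to show that $U$ is $s$-small.

In case (a) take $r=s=D+1$. The only complete bipartite subgraphs of $H$ are stars, so there is a vertex $x$ such that $Z\setminus\{x\}$ is a subset of $N_H(x)$ of size at most $r$. By the girth condition, a vertex outside $Z\cup\{x\}$ has at most one neighbour in this set. Hence every vertex of $U\setminus(Z\cup\{x\})$ has at least $r>D$ neighbours in $U\setminus(Z\cup\{x\})$. By degeneracy this set is empty, and so $|U|\leq s+1$.

In case (b) put
\[
m=\big\lceil k(4e)^kD^{k/(k+1)}\big\rceil,\qquad r=D+2m,\qquad s=r+k+m.
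\]
As $H$ is $K_{k,k}$-free, we have $|Z|\leq r+k\leq4D^{1/(k+1)}m$. Let $Y$ be the set of vertices with at least $m$ neighbours in $Z$. Any $k$ vertices have fewer than $k$ common neighbours, so
\[
|Y|\leq k\binom{r+k}{k}\Big/\binom mk\leq k\Big(\frac{e(r+k)}m\Big)^k\leq m.
\]
Every vertex of $U\setminus(Y\cup Z)$ has more than $r-2m=D$ neighbours in that set, which is therefore empty. Thus $|U|\leq s$. Since $\omega(H)<2k$, we get $\kappa(H,s)\leq D/2+C_kD^{k/(k+1)}$ for a suitable $C_k$.

In case (c) take $r=s$. Then $Z=U$, and either alternative gives $|U|\leq s+2$.\qed

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

The usual way to embed $H$ applies jumbledness to the candidate sets of two adjacent vertices. Each can have density about $p^D$, which leads to an exponent near $D$. We use jumbledness only for $s$-small sets. For all other sets we compare the ways of adding the last vertex. Two nonadjacent vertices can be added in either order, and connectivity of the complement then shows that all the relevant choices produce almost the same copies. This comparison is adapted from the proof by Lov\'asz, Saks, and Schrijver~\cite{LSS} of their theorem on orthogonal representations in general position.

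\subsection{Preparation for the proof of Lemma~\ref{lem:count}}

Implied constants depend only on $H$ and $s$. We write $N(v)$ for $N_H(v)$, and $U+v$ and $U-v$ for adding and removing a vertex. Put $q=1/p$. For $x\in X_u$ and $y\in X_v$ with $u\neq v$, let $W(x,y)=q\one_\Gamma(x,y)$ if $uv\in E(H)$, and $W(x,y)=1$ otherwise. For a tuple $\bx\in X_U=\prod_{u\in U}X_u$ let
\[
W_U(\bx)=\prod_{uv\in E(H[U])}W(x_u,x_v),
\]
and let $\bx_A$ denote its restriction to $A\subseteq U$. All expectations are uniform. The \emph{weight} of a set $E\subseteq X_U$ is $\EE\, W_U\one_E$. For $A\subseteq N(v)$ put $\alpha_{A,v}=\prod_{a\in A}\alpha_{av}$ and define the normalised codegrees
\[
c_v(\bx_A)=\EE_{z\in X_v}\prod_{a\in A}W(x_a,z),\qquad
c'_v(\bx_A)=\EE_{z\in X_v}\prod_{a\in A}q\one_G(x_a,z).
\]
For $v\in U$ we have
\begin{equation}\label{eq:int}
\EE_{x_v}W_U(\bx)=W_{U-v}(\bx_{U-v})\,c_v(\bx_{U\cap N(v)}).
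\end{equation}

\begin{claim}\label{cl:swap}
Let $j\geq1$ and $0<\xi\leq1$. Suppose that for each $j$-fan $A$ some tuples in $X_A$ are forbidden, including all those with $|c_v(\bx_A)-1|>\xi$ for some $v$ with $A\subseteq N(v)$. Call a tuple allowed if none of its restrictions is forbidden, and let $m(U)$ be the weight of the allowed tuples in $X_U$. If $U$ is $j$-loose and $m(U')=1+O(\xi)$ for all $U'\subsetneq U$, then $m(U)=1+O(\xi)$.
\end{claim}

\begin{proof}
Let $Z$ witness that $U$ is $j$-loose. For $v\in Z$ let $E_v$ consist of those $\bx\in X_U$ for which $\bx_{U-v}$ is allowed. By~\eqref{eq:int} its weight is $(1\pm\xi)m(U-v)=1+O(\xi)$.

Let $u,v\in Z$ be distinct and nonadjacent, and let $E_{uv}$ consist of those $\bx\in X_U$ for which $\bx_{U-u-v}$ is allowed. All neighbours of $u$ and $v$ in $U$ lie in $U-u-v$, so the weight of $E_{uv}$ is $(1\pm\xi)^2m(U-u-v)=1+O(\xi)$. Since $E_{uv}$ contains both $E_u$ and $E_v$, the symmetric difference of $E_u$ and $E_v$ has weight $O(\xi)$. The complement of $H[Z]$ is connected, so $\bigcap_{v\in Z}E_v$ has weight $1+O(\xi)$. Every $j$-fan misses a vertex of $Z$, and hence this intersection is exactly the set of allowed tuples.
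\end{proof}

The next claim deals with small sets. Its proof is given in Section~\ref{sec:small}.

\begin{claim}\label{cl:small}
Let $\xi>0$ and let $\gamma$ be sufficiently small. For every $s$-small set $U$, the tuples $\bx\in X_U$ satisfying
\begin{equation}\label{eq:typ}
c_v(\bx_A)=1\pm\xi\qquad\text{and}\qquad c'_v(\bx_A)=\alpha_{A,v}\pm\xi
\end{equation}
for all $v\in V(H)$ and all $A\subseteq U\cap N(v)$ with $|A|\leq s$ have weight at least $1-\xi$.
\end{claim}

\subsection{Proof of Lemma~\ref{lem:count}}

Choose $\xi$ small in terms of $H$, $s$, and $\theta$, and take $\gamma$ from Claim~\ref{cl:small}. Forbid the tuples on $r$-fans $A$ that violate~\eqref{eq:typ} for some $v$ with $A\subseteq N(v)$. Since $H$ is $r$-degenerate, repeated use of~\eqref{eq:int} gives $m(U)\leq1+O(\xi)$ for all $U$. By induction on $|U|$, using Claim~\ref{cl:small} for $s$-small sets and Claim~\ref{cl:swap} for $r$-loose sets, we obtain $m(U)=1+O(\xi)$ for all $U$.

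Let $m'(U)$ be the weight of the allowed tuples that form a copy of $H[U]$ in $G$. For nonempty $U$ pick $v\in U$ such that $A=U\cap N(v)$ has at most $r$ elements. The set $E_v$ of tuples with allowed restriction to $U-v$ contains all allowed tuples and has weight $1+O(\xi)$. So we may count copies in $E_v$ instead, at a cost of $O(\xi)$. Averaging over $x_v$ and using~\eqref{eq:typ} gives
\[
m'(U)=\alpha_{A,v}\,m'(U-v)+O(\xi).
\]
Hence $m'(V(H))=\prod_{uv\in E(H)}\alpha_{uv}+O(\xi)$. Allowed copies are $(r,\theta)$-generic, and the lemma follows.\qed

\subsection{Proof of Claim~\ref{cl:small}}\label{sec:small}

Here $o(1)$ refers to $\gamma\to0$, uniformly in $p$ and in the graphs $G$ and $\Gamma$. Put
\[
\eta=\gamma p^{\kappa-1},\qquad\eps=\gamma^{1/4},\qquad f=W-1.
\]
Condition~\eqref{eq:jum} says that $|\EE f(y,z)\one_Y(y)\one_Z(z)|\leq\eta\sqrt{\PP(Y)\PP(Z)}$. By bilinearity the same bound, multiplied by $4$, holds for $[-1,1]$-valued functions supported on $Y$ and $Z$. Suppose that $\phi=q^j\one_Z$ has mean at most $2$. Taking for $Y$ the vertices that deviate upwards, and then those that deviate downwards, we get
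\begin{equation}\label{eq:tail}
\PP_y\big(|\EE_zf(y,z)\phi(z)|\geq\tau\big)\leq4\eta^2q^j/\tau^2\qquad\text{for all }\tau>0.
\end{equation}
The deviation is at most $2q$, so integration over $\tau$ gives, for fixed $b\geq3$,
\begin{equation}\label{eq:mom}
\EE_y|\EE_zf(y,z)\phi(z)|^b=O(\eta^2q^{j+b-2}).
\end{equation}

Call $\bx\in X_U$ \emph{good} if $c_v(\bx_A)=1\pm5^{|A|}\eps$ for all $v\in V(H)$ and all $A\subseteq U\cap N(v)$ with $|A|\leq s$, and \emph{bad} otherwise. Let $w_U$ be $W_U$ times the indicator of the good tuples. By~\eqref{eq:int},
\begin{equation}\label{eq:fib}
\EE_{x_v}w_U\leq(1+o(1))w_{U-v}\qquad\text{if }v\in U\text{ and }|U\cap N(v)|\leq s.
\end{equation}
For $|U|\leq s-1$, $w_U(\bx)>0$, and $u\notin U$, let $\mu_u^{\bx}$ be the measure on $X_u$ with density $w_{U+u}(\bx,\cdot)/w_U(\bx)$ relative to the uniform distribution. For $y$ in its support and $v\notin U+u$, goodness gives
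\begin{equation}\label{eq:mu}
\mu_u^{\bx}(X_u)\leq2,\qquad\int W(y,z)\,d\mu_v^{\bx}(z)\leq2,\qquad\mu_v^{(\bx,y)}\leq W(y,\cdot)\,\mu_v^{\bx},
\end{equation}
the last whenever its left side is defined. For $U=\emptyset$ we write $\mu_u^0$.

On $X_a\times X_v$, where $av\in E(H)$, put $h=W(\one_G-\alpha_{av})$. Then $|h|\leq W$. For $A'\subseteq N(v)-a$ with $|A'|\leq s-1$ and $w_{A'}(\bx)>0$ let
\[
R(\bx)=\sup_{|\phi|,|\phi'|\leq1}\Big|\iint h(y,z)\phi(y)\phi'(z)\,d\mu_a^{\bx}(y)\,d\mu_v^{\bx}(z)\Big|.
\]
We shall prove
\begin{align}
\EE\, w_U&=1+o(1)\quad\text{for every $s$-small $U$},\label{eq:A}\\
\EE\, w_{A'}R&=o(1)\quad\text{for all such $a$, $v$, and $A'$}.\label{eq:B}
\end{align}

These imply the claim. Indeed, for $A\subseteq N(v)$ with $|A|\leq s$, telescoping gives
\[
c'_v(\bx_A)-\alpha_{A,v}c_v(\bx_A)=\sum_{a\in A}\EE_z\,h(x_a,z)\phi_a(\bx_{A-a},z)\prod_{u\in A-a}W(x_u,z)
\]
with $0\leq\phi_a\leq1$. Multiply by $w_A$ and by the sign of the left side, and take expectations. The tuples $(\bx_A,z)$ with $\bx_A$ good have weight $1+o(1)$. By~\eqref{eq:A} for $A+v$, those among them with $(\bx_{A-a},z)$ bad have weight $o(1)$. The others contribute at most $\EE\, w_{A-a}R$ to the term indexed by $a$. Thus $\EE\, w_A|c'_v-\alpha_{A,v}|=o(1)$. Markov's inequality,~\eqref{eq:fib}, and~\eqref{eq:A} now give the claim.

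\subsubsection*{A single regular pair}

Fix $av\in E(H)$ and put $k_0(z,z')=\int h(y,z)h(y,z')\,d\mu_a^0(y)$. Using the densification argument of~\cite{CFZ}, we show that
\begin{equation}\label{eq:dense}
\iint|k_0|\,d\mu_v^0\,d\mu_v^0=o(1).
\end{equation}
Let $\sigma$ be the sign of $k_0$ and let $\rho(y,z')=\int\sigma(z,z')h(y,z)\,d\mu_v^0(z)$, so $|\rho|\leq2$ for good $y$. With integrals taken over $\mu_a^0\times\mu_v^0$, the left side of~\eqref{eq:dense} equals
\[
\iint h\rho\leq\Big(2\iint W\rho^2\Big)^{1/2}=\Big(2\iint\rho^2+2\iint f\rho^2\Big)^{1/2}.
\]
For each $z'$, conditions~\eqref{eq:jum} and~\eqref{eq:reg} give $\int|\rho(y,z')|\,d\mu_a^0(y)=O(\gamma)$. Hence $\iint\rho^2=O(\gamma)$.

In the other term expand $\rho^2$ as an integral over $z_1,z_2$, and fix these vertices. The function $h(\cdot,z_1)h(\cdot,z_2)$ is bounded by $q^2$ and its support has $\mu_a^0$-measure at most $p^2c$, where $c=\int W(y,z_1)W(y,z_2)\,d\mu_a^0(y)$. So jumbledness bounds the integral over $y,z'$ by $4\eta q\sqrt c$. The integral of $c$ over $z_1,z_2$ is at most $4$, and $\eta q\leq\gamma$ because $\kappa\geq2$. Thus $\iint f\rho^2=O(\gamma)$, which proves~\eqref{eq:dense}.

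\subsubsection*{Triangle-free graphs}

In this case $\eta^2q^{s-1}=\gamma^2$ and every f\textup{an} is an independent set. For a nonempty $s$-fan $T'$, let $M_{T'}$ be the set of bad tuples in $X_{T'}$ all of whose proper restrictions are good. Fix $t\in T'$ and put
\[
\tau=\max_{v\colon T'\subseteq N(v)}|c_v(\bx_{T'})-c_v(\bx_{T'-t})|.
\]
On $M_{T'}$ we have $\tau\geq\eps$ and $c_v(\bx_{T'})\leq2+\tau$. When $\bx_{T'-t}$ is good,~\eqref{eq:tail} and~\eqref{eq:mom} apply with $j=|T'|-1$. Hence $\PP(M_{T'})=O(\gamma^2/\eps^2)=o(1)$. Moreover, if $S$ is a set of common neighbours of $T'$ and $b=\max\{|S|,3\}$ satisfies $|T'|+b\leq s+2$, then
\begin{equation}\label{eq:bic}
\EE\,\one_{M_{T'}}\prod_{v\in S}c_v(\bx_{T'})\leq\EE\,\one_{M_{T'}}\big(4^b+(2\tau)^b\big)=o(1)+O(\eta^2q^{|T'|+b-3})=o(1).
\end{equation}

We prove~\eqref{eq:A} by induction on $|U|$. If $U$ is an $s$-fan, it follows from the bound on $\PP(M_{T'})$. If $U$ is not an $s$-fan and the complement of $H[U]$ is connected, it follows from Claim~\ref{cl:swap} with $j=s$ and $Z=U$.

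Otherwise $H[U]$ is complete bipartite with sides $S$ and $T$, where $s\geq|S|\geq|T|\geq1$. A tuple is then good if and only if $\bx_S$ and $\bx_T$ are good. The tuples with $\bx_S$ good have weight $1+o(1)$. If in addition $\bx_T$ is bad, then $\bx_{T'}\in M_{T'}$ for some $T'\subseteq T$. Averaging first over the vertices of $T\setminus T'$ and then over those of $S$, we see that such tuples have weight at most $2^s$ times the left side of~\eqref{eq:bic}. That estimate applies: either $|S|\geq3$ and $|T'|+|S|\leq s+2$, or $|T'|\leq2$ and $|T'|+3\leq s+2$. This proves~\eqref{eq:A}.

For~\eqref{eq:B}, note that $A'+a$ is independent, so $w_{A'}\leq1$ and $\mu_a^{\bx}\leq\mu_a^0$. The Cauchy--Schwarz inequality gives $R(\bx)^2\leq\iint|k_0|\,d\mu_v^{\bx}\,d\mu_v^{\bx}$. By~\eqref{eq:mu},
\[
\EE\, w_{A'}R^2\leq\iint|k_0(z,z')|\prod_{u\in A'}\EE_{x\in X_u}W(x,z)W(x,z')\;d\mu_v^0(z)\,d\mu_v^0(z').
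\]
Now let $\tau$ be the maximum of $|\EE_{x\in X_u}W(x,z)f(x,z')|$ over $u\in A'+a$. The integrand has at most $s$ factors, each at most $2+\tau$, so it is bounded by $3^s|k_0|+(3\tau)^s$. By~\eqref{eq:dense} and~\eqref{eq:mom} the integral is $o(1)+O(\eta^2q^{s-1})=o(1)$, and~\eqref{eq:B} follows.

\subsubsection*{Four-cycles in common neighbourhoods}

From now on $\kappa=s/2+2\omega$, where $\omega=\omega(H)\geq3$. For a function $g$ on $X_u\times X_v$ and measures $\mu,\nu$ on $X_u,X_v$, put
\[
Q_g(\mu,\nu)=\iint\Big(\int g(y,z)g(y',z)\,d\nu(z)\Big)^2d\mu(y)\,d\mu(y').
\]
Expanding the square shows that the roles of the two sides can be exchanged. In particular, $Q_g$ is monotone in both measures. For $|U|\leq s-1$ and distinct $u,v\notin U$ let
\[
\Psi_g(U;u,v)=\EE\, w_U(\bx)\,Q_g(\mu_u^{\bx},\mu_v^{\bx}).
\]
Suppose that $|g|\leq W+1$, let $t\in U$, and put $U'=U-t$. If $t$ is not a common neighbour of $u$ and $v$, then
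\begin{equation}\label{eq:one}
\Psi_g(U;u,v)\leq2q\,\Psi_g(U';u,v).
\end{equation}
For every $t$ we have, with $\Lambda=\max\{\Psi_f(U';t,u),\Psi_f(U';t,v)\}$,
\begin{equation}\label{eq:two}
\Psi_g(U;u,v)\leq8\,\Psi_g(U';u,v)+32q^3\sqrt{\Lambda\,\Psi_g(U';u,v)}.
\end{equation}

To prove these bounds fix $\bx$ with $w_{U'}(\bx)>0$ and omit it from the notation. By~\eqref{eq:mu} and monotonicity it is enough to estimate
\[
I=\int Q_g\big(W(x,\cdot)\mu_u,\,W(x,\cdot)\mu_v\big)\,d\mu_t(x).
\]
Put
\[
k(y,y')=\int g(y,z)g(y',z)\,d\mu_v(z),\qquad k_x(y,y')=\int f(x,z)g(y,z)g(y',z)\,d\mu_v(z),
\]
so that
\[
I=\iiint W(x,y)W(x,y')\,(k+k_x)^2\,d\mu_t(x)\,d\mu_u(y)\,d\mu_u(y').
\]
For~\eqref{eq:one} we may assume $tv\notin E(H)$. Then $k_x=0$, and $\int W(x,y)W(x,y')\,d\mu_t(x)\leq2q$ by~\eqref{eq:mu}, which gives~\eqref{eq:one}.

For~\eqref{eq:two} we use $(k+k_x)^2\leq2k^2+2k_x^2$. By~\eqref{eq:mu} we have $|k|\leq8q$ and
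\begin{equation}\label{eq:cod}
\int W(x,y)W(x,y')\,d\mu_t(x)\leq4+\int f(x,y)f(x,y')\,d\mu_t(x).
\end{equation}
Writing $Q=Q_g(\mu_u,\mu_v)$, the Cauchy--Schwarz inequality bounds the contribution of $k^2$ by $4Q+8q\sqrt{Q\,Q_f(\mu_t,\mu_u)}$. For $k_x^2$ we bound $W(x,y)W(x,y')$ by $q^2$ and expand the square. This leaves
\[
q^2\iint\Big(\int f(x,z)f(x,z')\,d\mu_t(x)\Big)\Big(\int g(y,z)g(y,z')\,d\mu_u(y)\Big)^2d\mu_v(z)\,d\mu_v(z'),
\]
which in the same way is at most $8q^3\sqrt{Q\,Q_f(\mu_t,\mu_v)}$. Averaging over $\bx$ with the factor $w_{U'}$ and applying Cauchy--Schwarz once more proves~\eqref{eq:two}.

Next we bound $\Psi_f$ for edges $uv$. For good $y\in X_u$, the function
\[
y'\mapsto\EE_zf(y,z)f(y',z)=\EE_zf(y',z)W(y,z)-\EE_zf(y',z)
\]
is bounded by $3q$. By~\eqref{eq:tail} it exceeds $\tau$ in absolute value with probability $O(\eta^2q/\tau^2)$. Hence
\[
\Psi_f(\emptyset;u,v)=O\big(\eta^2q\log(3q/\eta)\big)=O(\psi),\qquad\text{where }\psi=\gamma p^{s+4\omega-4}.
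\]
Let $j$ be the clique number of $H[U\cap N(u)\cap N(v)]$. We show by induction on $|U|$ that $\Psi_f(U;u,v)=O(q^{|U|+4j}\psi)$. If some $t\in U$ is not a common neighbour of $u$ and $v$, this follows from~\eqref{eq:one}. Otherwise take any $t\in U$. Its neighbourhood in $U$ has clique number at most $j-1$, so
\[
\Lambda=O(q^{|U|+4j-5}\psi)\qquad\text{and}\qquad\Psi_f(U';u,v)=O(q^{|U|+4j-1}\psi),
\]
and~\eqref{eq:two} completes the induction. Since $j\leq\omega-2$, we conclude that
\begin{equation}\label{eq:psi}
\Psi_f(U;u,v)=O\big(\gamma p^{s+4-|U|}\big).
\end{equation}
This also holds for nonadjacent $u,v$, because then $f=0$.

We can now prove~\eqref{eq:B}. By~\eqref{eq:cod}, applied with the pair $(a,v)$ in place of $(t,u)$, and by Cauchy--Schwarz,
\[
\Psi_h(\emptyset;a,v)=\iint k_0^2\leq4\iint|k_0|+\sqrt{\Psi_h(\emptyset;a,v)\Psi_f(\emptyset;a,v)}.
\]
So $\Psi_h(\emptyset;a,v)=o(1)$ by~\eqref{eq:dense} and~\eqref{eq:psi}. In~\eqref{eq:two} we always have $|U'|\leq s-2$, and hence $q^6\Lambda=O(\gamma)$. Adding the vertices of $A'$ one at a time therefore gives $\Psi_h(A';a,v)=o(1)$. Two applications of Cauchy--Schwarz show that $R(\bx)\leq2Q_h(\mu_a^{\bx},\mu_v^{\bx})^{1/4}$, and~\eqref{eq:B} follows.

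\subsubsection*{Bad extensions}

It remains to prove~\eqref{eq:A}. Let $U+u$ be $s$-small, with $u\notin U$. For good $\bx\in X_U$ put
\[
B_u(\bx)=\EE_{y\in X_u}\one[(\bx,y)\text{ is bad}]\prod_{t\in U}W(x_t,y).
\]
We show by induction on $|U|$ that, outside a set of good tuples of weight $o(1)$,
\begin{equation}\label{eq:bad}
B_u(\bx)=O\big(\gamma^{1/3}p^{s+4-|U|}\big).
\end{equation}
Since $B_u\leq c_u(\bx_{U\cap N(u)})=1+o(1)$ on all good tuples, this gives $\EE\, w_{U+u}=\EE\, w_U+o(1)$, and hence~\eqref{eq:A}.

By~\eqref{eq:fib}, we may discard all $\bx$ with a proper restriction that is exceptional in an earlier instance of~\eqref{eq:bad}. For each $t\in U$, the vertices $y$ with $(\bx_{U-t},y)$ bad contribute at most $qB_u(\bx_{U-t})$, which is within the required bound. Any other $y$ counted by $B_u(\bx)$ satisfies
\begin{equation}\label{eq:new}
|c_v(\bx,y)-1|>5^{|U|+1}\eps
\end{equation}
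for some $v$ with $U+u\subseteq N(v)$, and then $|U|\leq s-1$. If $U=\emptyset$, these vertices contribute $O(\eta^2/\eps^2)$ by~\eqref{eq:tail}, which is small enough.

Otherwise fix such a $v$ and a vertex $a\in U$. Put $\bx'=\bx_{U-a}$ and
\[
\zeta(x_a,y)=\int f(x_a,z)f(y,z)\,d\mu_v^{\bx'}(z).
\]
By induction we have $B_v(\bx')\leq\eps p^2$. As $|f|\leq q$, it follows that
\[
c_v(\bx,y)=c_v(\bx)+c_v(\bx',y)-c_v(\bx')+\zeta(x_a,y)\pm\eps.
\]
The three tuples on the right are good, so~\eqref{eq:new} forces $|\zeta(x_a,y)|>\eps$. Expanding the square and using Cauchy--Schwarz, we get
\[
\iint\zeta^2\,d\mu_a^{\bx'}d\mu_u^{\bx'}\leq\sqrt{Q_f(\mu_a^{\bx'},\mu_v^{\bx'})\,Q_f(\mu_u^{\bx'},\mu_v^{\bx'})}.
\]
Since $W(x_a,y)\leq q$, the tuples $(\bx,y)$ under consideration have weight at most
\[
q\eps^{-2}\sqrt{\Psi_f(U-a;a,v)\,\Psi_f(U-a;u,v)}=O\big(\gamma^{1/2}p^{s+4-|U|}\big)
\]
by~\eqref{eq:psi}. By Markov's inequality they contribute at most $\gamma^{1/3}p^{s+4-|U|}$ to $B_u(\bx)$, except for a set of $\bx$ of weight $O(\gamma^{1/6})$. This proves~\eqref{eq:bad} and completes the proof of Claim~\ref{cl:small}.\qed

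\section{Proof of Propositions~\ref{prop:sharp} and~\ref{prop:count}}

Throughout this section $\ell$ is a large prime.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For (a) choose $L$ with $\max\{1,2\kappa-1\}<L<D$. A greedy choice gives $\Omega(N^2)$ subsets of size $D$ in a set of size $N$, any two of which share at most one point. Their incidence graph $H$ is $D$-degenerate, has girth at least six, and satisfies $e(H)>Lv(H)$ if $N$ is large. For $p=n^{-1/L}$ the expected number of copies of $H$ in $G(n,p)$ tends to zero. With high probability $G(n,p)$ is $(p,O(\sqrt{pn}))$-jumbled (see~\cite{KS}), and $\sqrt{pn}=p^{(L+1)/2}n=o(p^\kappa n)$.

For (b) put $s=(t-1)m$, so that $H$ contains $K_{s,M}$. The projective norm graph of Alon, R\'onyai, and Szab\'o~\cite{ARS} has $n=\ell^s-\ell^{s-1}$ vertices and degree $\ell^{s-1}-1$, and contains no $K_{s,(s-1)!+1}$. Its nontrivial eigenvalues have absolute value at most $\ell^{(s-1)/2}$ by~\cite{Sz}. Deleting its loops changes the jumbledness parameter by at most one. Since $p=(1+o(1))/\ell$, we have $\ell^{(s-1)/2}=(1+o(1))p^{(s+1)/2}n$.
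\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For (a) let each $X_v$ be a copy of the set of one-dimensional subspaces of $\mathbb F_\ell^{s+1}$, and join orthogonal subspaces. The resulting bipartite graphs are regular with density $p=(1+o(1))/\ell$ and second singular value $\ell^{(s-1)/2}=(1+o(1))p^{(s+1)/2}|X_v|$ (see~\cite{KS}).

Suppose that $H$ has a complete bipartite subgraph on $s+2$ vertices. Both sides are $s$-fans, so in a generic copy both are linearly independent, since otherwise they would have too many common neighbours. But two orthogonal subspaces of $\mathbb F_\ell^{s+1}$ have total dimension at most $s+1$, so there is no generic copy.

Suppose instead that $H$ has a vertex of degree $s$. Keep only half of each $X_v$, so that $p^s|X_v|=1/2+o(1)$. Condition~\eqref{eq:jum} still holds with $\gamma=3$, and no integer is of the form $(1\pm\frac12)p^s|X_v|$.

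For (b) let $H$ consist of four independent sets $S',S,T,T'$ of size $D$, with consecutive sets completely joined. This graph is bipartite and $D$-degenerate. Let each $X_v$ be a copy of $\mathbb F_\ell^{2D-1}$, and join $x\in X_u$ to $y\in X_v$ if $x\cdot y=b_{uv}$. Here the matrix $(b_{uv})$ is zero on $S\times T$ and is the identity on $S'\times S$ and on $T\times T'$. Expanding the adjacency condition in additive characters shows that the adjacency matrix differs from the constant matrix $p=1/\ell$ by at most $\ell^{D-1/2}=p^{D-1/2}|X_v|$ in operator norm. This gives~\eqref{eq:jum}. In a copy of $H$ the images of $S$ and $T$ would span orthogonal subspaces of dimension $D$ in $\mathbb F_\ell^{2D-1}$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} E.~Aigner-Horev, H.~H\`an, and M.~Schacht, \emph{Extremal results for odd cycles in sparse pseudorandom graphs}, Combinatorica \textbf{34} (2014), 379--406.

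\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan, and M.~Stein, \emph{Regularity inheritance in pseudorandom graphs}, Random Structures Algorithms \textbf{56} (2020), 306--338.

\bibitem{A} N.~Alon, \emph{Explicit Ramsey graphs and orthonormal labelings}, Electron. J. Combin. \textbf{1} (1994), R12.

\bibitem{AK} N.~Alon and N.~Kahale, \emph{Approximating the independence number via the $\vartheta$-function}, Math. Programming \textbf{80} (1998), 253--264.

\bibitem{AKS} N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Tur\'an numbers of bipartite graphs and related Ramsey-type questions}, Combin. Probab. Comput. \textbf{12} (2003), 477--494.

\bibitem{ARS} N.~Alon, L.~R\'onyai, and T.~Szab\'o, \emph{Norm-graphs: variations and applications}, J. Combin. Theory Ser. B \textbf{76} (1999), 280--290.

\bibitem{BLS} S.~Berger, J.~Lee, and M.~Schacht, \emph{Odd cycles in subgraphs of sparse pseudorandom graphs}, arXiv:1906.05100.

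\bibitem{CFZ} D.~Conlon, J.~Fox, and Y.~Zhao, \emph{Extremal results in sparse pseudorandom graphs}, Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{CG} D.~Conlon and W.~T.~Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. (2) \textbf{184} (2016), 367--454.

\bibitem{ESi} P.~Erd\H os and M.~Simonovits, \emph{A limit theorem in graph theory}, Studia Sci. Math. Hungar. \textbf{1} (1966), 51--57.

\bibitem{ESt} P.~Erd\H os and A.~H.~Stone, \emph{On the structure of linear graphs}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{HIV} J.~Han, F.~Ihringer, and H.~Van Maldeghem, \emph{Optimally pseudorandom $K_4$-free graphs}, arXiv:2609.32461.

\bibitem{K} Y.~Kohayakawa, \emph{Szemer\'edi's regularity lemma for sparse graphs}, Foundations of Computational Mathematics (Rio de Janeiro, 1997), Springer, 1997, 216--230.

\bibitem{KRSSS} Y.~Kohayakawa, V.~R\"odl, M.~Schacht, P.~Sissokho, and J.~Skokan, \emph{Tur\'an's theorem for pseudo-random graphs}, J. Combin. Theory Ser. A \textbf{114} (2007), 631--657.

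\bibitem{KST} T.~K\H ov\'ari, V.~T.~S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{KS} M.~Krivelevich and B.~Sudakov, \emph{Pseudo-random graphs}, More Sets, Graphs and Numbers, Bolyai Soc. Math. Stud. 15, Springer, 2006, 199--262.

\bibitem{LMM} X.~Liu, D.~Mubayi, and D.~Munh\'a Correia, \emph{Tur\'an problems in pseudorandom graphs}, Combin. Probab. Comput. \textbf{33} (2024).

\bibitem{LSS} L.~Lov\'asz, M.~Saks, and A.~Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. \textbf{114/115} (1989), 439--454; correction, ibid. \textbf{313} (2000), 101--105.

\bibitem{Sch} M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. (2) \textbf{184} (2016), 333--365.

\bibitem{SSV} B.~Sudakov, T.~Szab\'o, and V.~H.~Vu, \emph{A generalization of Tur\'an's theorem}, J. Graph Theory \textbf{49} (2005), 187--195.

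\bibitem{Sz} T.~Szab\'o, \emph{On the spectrum of projective norm-graphs}, Inform. Process. Lett. \textbf{86} (2003), 71--74.

\end{thebibliography}

\end{document}
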